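\documentclass[a4paper]{amsart}

\usepackage{amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Double phase regularity via barriers]{Gradient regularity for functionals\\ with double phase via barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baroni, Colombo and Mingione on the H\"older continuity of the gradient of local minimizers of
$$
w\mapsto \int F(x,w,Dw)\,dx\,,\qquad F(x,v,z)\approx |z|^p+a(x)|z|^q\,.
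$$
The borderline cases and the universal H\"older exponent are included. Minimality is tested only by cutting the minimizer with a barrier. This gives a comparison principle, with a small error in the uniform norm, between the minimizer and Lipschitz solutions of the frozen problem. The H\"older exponent of the minimizer can then be multiplied by a fixed factor until it exceeds one. Higher integrability, harmonic approximation, Calder\'on--Zygmund estimates and the separation of phases are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

This paper gives a new proof of the maximal regularity theorem of Baroni, Colombo and Mingione \cite[Theorem 1.1]{BCM}. The theorem concerns scalar variational integrals modelled on
\begin{equation}\label{model}
w\mapsto\int_\Omega H(x,Dw)\,dx\,,\qquad H(x,z):=|z|^p+a(x)|z|^q\,.
\end{equation}
Throughout, $\Omega\subset\er^n$ is open and bounded, $n\ge2$, and
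$$
1<p\le q\,,\qquad 0\le a(\cdot)\in C^{0,\alpha}(\Omega)\,,\qquad \alpha\in(0,1]\,.
$$
The functional \eqref{model} comes from the work of Zhikov \cite{Z} and is a basic non-autonomous example of Marcellini's $(p,q)$-growth \cite{M}. Its minimizers $u$ can be singular when $q-p$ is large compared with $\alpha$, see \cite{ELM,FMM}. Regularity is obtained under either of the conditions
\begin{equation}\label{bound1}
\frac qp\le 1+\frac\alpha n
\end{equation}
and
\begin{equation}\label{bound2}
u\in L^\infty(\Omega)\qquad\text{and}\qquad q\le p+\alpha\,.
\end{equation}
For the model case this was discovered by Colombo and Mingione \cite{CM1,CM2}, except for the case of equality in \eqref{bound1}.

The functionals considered in \cite{BCM} are
\begin{equation}\label{funF}
\mathcal F(w,\Omega):=\int_\Omega F(x,w,Dw)\,dx\,,
\end{equation}
where $F\colon\Omega\times\er\times\er^n\to\er$ is continuous and, for some $0<\nu\le L$,
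\begin{equation}\label{growth}
\nu H(x,z)\le F(x,v,z)\le LH(x,z)\,.
\end{equation}

\begin{definition}\label{defmin}
We call $u\in W^{1,1}_{\loc}(\Omega)$ a local minimizer of $\mathcal F$ if $H(\cdot,Du)\in L^1(\Omega)$ and
$\mathcal F(u,\supp(u-w))\le \mathcal F(w,\supp(u-w))$
for all $w\in W^{1,1}_{\loc}(\Omega)$ with $\supp(u-w)\Subset\Omega$.
\end{definition}

We further require that $F(x,v,\cdot)\in C^2(\er^n\setminus\{0\})$ and that, for all admissible arguments with $z\neq0$,
\begin{equation}\label{assF}
\left\{
\begin{aligned}
&|\partial F(x,v,z)||z|+|\partial^2F(x,v,z)||z|^2\le LH(x,z)\\
&\nu\big(|z|^{p-2}+a(x)|z|^{q-2}\big)|\xi|^2\le\langle\partial^2F(x,v,z)\xi,\xi\rangle\\
&|\partial F(x_1,v,z)-\partial F(x_2,v,z)||z|\le L\omega(|x_1-x_2|)\big[H(x_1,z)+H(x_2,z)\big]\\
&\hspace{5.6cm}+L|a(x_1)-a(x_2)||z|^q\\
&|F(x,v_1,z)-F(x,v_2,z)|\le L\omega(|v_1-v_2|)H(x,z)\,.
\end{aligned}\right.
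\end{equation}
Here $\partial$ denotes differentiation in $z$, and $\omega(t):=\min\{t^\beta,1\}$ for some $\beta\in(0,1]$. Since $F$ need not be differentiable in $v$, no Euler--Lagrange equation is available for $u$.

\begin{theorem}[Maximal regularity {\cite{BCM}}]\label{main1}
Assume \eqref{growth} and \eqref{assF}, and let $u$ be a local minimizer of $\mathcal F$. If \eqref{bound1} or \eqref{bound2} holds, then $Du\in C^{0,\beta_0}_{\loc}(\Omega;\er^n)$ for an exponent $\beta_0\in(0,1)$ that depends only on $n,p,q,\nu,L,\alpha,\beta$.
\end{theorem}

The proof in \cite{BCM} starts from the H\"older continuity of $u$ and the higher integrability of $H(\cdot,Du)$. It treats separately the balls where $a(\cdot)$ is small and those where it is large. In the former it uses a blow-up and a quantitative harmonic approximation lemma, which in turn rests on Lipschitz truncation and on a global Calder\'on--Zygmund estimate. An exit time argument then gives a Morrey estimate, from which the continuity of $Du$ is derived. The scheme was extended to Orlicz phases by Baasandorj and Byun \cite{BB}. H\"ast\"o and Ok \cite{HO1,HO2,HO3} developed a theory for general integrands $F(x,z)$ in which the phases no longer appear. Their streamlined treatment \cite{HO3}, which includes bounded minimizers, is to our knowledge the closest earlier simplification. It still goes through higher integrability and harmonic approximation.

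The proof below uses none of these tools, apart from the H\"older continuity of $u$, which we prove directly. Besides textbook facts on Sobolev and H\"older spaces, we quote two classical results on \emph{autonomous} problems. One is the Hilbert--Haar existence theorem. The other is Lieberman's interior estimate, on which \cite{BCM} also relies. We obtain Theorem \ref{main1} from the following statement.

\begin{theorem}[From H\"older to maximal regularity]\label{main2}
Assume \eqref{growth} and \eqref{assF}, and let $u$ be a local minimizer of $\mathcal F$. Suppose that, for some $\gamma\in(0,1)$,
\begin{equation}\label{bound3}
u\in C^{0,\gamma}_{\loc}(\Omega)\qquad\text{and}\qquad (1-\gamma)(q-p)<\alpha\,.
\end{equation}
Then $Du\in C^{0,\beta_0}_{\loc}(\Omega;\er^n)$, where
\begin{equation}\label{beta0}
\beta_0:=\frac{\sigma\min\{\alpha,\beta\}}{6q(1+\sigma)+\min\{\alpha,\beta\}}
\end{equation}
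and $\sigma\equiv\sigma(n,p,q,\nu,L)\in(0,1)$ is the exponent of Theorem \ref{lieb}.
\end{theorem}

\begin{remark}
For integrands independent of $v$, Theorem \ref{main2} is the gradient assertion of \cite[Theorem 1.3]{BCM}. That assertion was recently used in \cite{HO4} to relax \eqref{bound1} for the model functional when $p>n$. We do not discuss the remaining results of \cite{BCM}, on Morrey decay for a general modulus $\omega(\cdot)$ and on the Lavrentiev phenomenon.
\end{remark}

We close with a description of the argument. The usual obstacle to freezing the coefficients is that the frozen solution with boundary datum $u$ may have infinite energy for $\mathcal F$. We avoid it by mollifying the datum. On a ball, smooth data satisfy the bounded slope condition, so the frozen solution $h$ is Lipschitz up to the boundary. It no longer agrees with $u$ on the boundary, but $\min\{u,h+k\}$ is an admissible competitor as soon as $k$ exceeds the mollification error. Testing with all such $k$ bounds $u-h$ in $L^\infty$ (Section \ref{compsec}). The coefficient $a(\cdot)$ is frozen only at the bounded gradient $Dh$, never at $Du$, and this is why no higher integrability is needed. It follows that a $C^{0,\gamma}$ minimizer is within $c\varrho^{\lambda\gamma}$ of an affine function on balls of radius $\varrho$, for some $\lambda>1$. Finitely many applications of this fact prove Theorem \ref{main2} (Section \ref{gradsec}). The starting exponent in \eqref{bound3} is obtained in Section \ref{firstsec}, by cutting $u$ with explicit radial barriers.

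Several ingredients are borrowed. The conclusions of Section \ref{firstsec} are known, see \cite{BCM0,BCM,CM1}. Their proofs use the level set methods of De Giorgi \cite{DG} and Stampacchia \cite{S}, and Widman's hole filling \cite{W}; see \cite{T} for a shortening of De Giorgi's argument in a similar spirit. Freezing for non-differentiable functionals is due to Giaquinta and Giusti \cite{GG}, and perturbation in the uniform norm is in the style of Caffarelli \cite{C}. Comparison principles with an error, proved by cutting with barriers, were used by De Silva and Savin \cite{DS} for almost minimizers of the one-phase problem. Mollification of H\"older minimizers appears in \cite{BCM} in the study of the Lavrentiev phenomenon, and the bounded slope condition is invoked there once $Du$ is known to be bounded. The contribution of this paper is Proposition \ref{comp} and its use in Proposition \ref{gain}.

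\section{Notation and preliminaries}

We write $B_r\equiv B_r(x_0)$ for open balls, which are concentric when the center is omitted, and $(f)_B=\fint_Bf\,dx$ for averages. Suprema and oscillations are essential ones, and continuous representatives are used whenever they exist. The letter $c$ denotes a constant that may change from line to line, and $[a]$ is the $C^{0,\alpha}$-seminorm of $a(\cdot)$.

From now on \eqref{growth} and \eqref{assF} are in force and $u$ is a local minimizer of $\mathcal F$. Note that $F(x,v,\cdot)\in C^1(\er^n)$, with $\partial F(x,v,0)=0$. The function $-u$ is a local minimizer for the integrand $F(x,-v,-z)$, which satisfies the same assumptions. Every upper bound for $u$ therefore has a symmetric lower bound.

For a ball $B=B_r\Subset\Omega$ we set
$$
a_B:=\min_{\bar B}a\,,\qquad K_B(t):=t^p+a_Bt^q\,.
$$
The function $K_B(t)/t^p$ is non-decreasing and $K_B(t)/t^q$ is non-increasing. Since $a_B\le a\le a_B+2[a]r^\alpha$ in $\bar B$, for $x\in\bar B$ we have
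\begin{equation}\label{freeze}
K_B(|z|)\le H(x,z)\le\big(1+2[a]r^\alpha|z|^{q-p}\big)K_B(|z|)\,.
\end{equation}

We first recall Stampacchia's iteration lemma \cite{S} and a standard consequence.

\begin{lemma}\label{iter}
Let $s,d,C>0$ and $b>1$. Let $\Phi\colon[k_0,k_0+d]\to[0,\infty)$ be non-increasing, with $(l-k)^s\Phi(l)\le C\Phi(k)^b$ whenever $k<l$. If $d^s\ge2^{sb/(b-1)}C\Phi(k_0)^{b-1}$, then $\Phi(k_0+d)=0$.
\end{lemma}

\begin{proof}
By induction, $\Phi(k_0+d-2^{-j}d)\le2^{-js/(b-1)}\Phi(k_0)$ for every $j\ge0$.
\end{proof}

\begin{lemma}\label{stamp}
Let $w\in W^{1,1}_0(B)$ and $m>0$. If
$\int_{\{w>k\}}|Dw|\,dx\le m|\{w>k\}|$ for all $k\ge0$, then
$w\le c(n)\,m\,|\{w>0\}|^{1/n}$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
Put $\Phi(k):=|\{w>k\}|$ and $n':=n/(n-1)$. Sobolev's inequality for $(w-k)_+$ gives $(l-k)^{n'}\Phi(l)\le(cm)^{n'}\Phi(k)^{n'}$ for $0\le k<l$. Apply Lemma \ref{iter} with $s=b=n'$.
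\end{proof}

Next come the two results on autonomous problems.

\begin{theorem}[Hilbert--Haar {\cite[Chapter 1]{G}}]\label{haar}
Let $G\colon\er^n\to\er$ be convex, $B=B_R$, $\varphi\in C^2(\bar B)$ and $\Lambda\ge\|D\varphi\|_{L^\infty(B)}+R\|D^2\varphi\|_{L^\infty(B)}$. Then $\int_BG(Dw)\,dx$ has a minimizer $h$ among the Lipschitz functions equal to $\varphi$ on $\partial B$, and $|Dh|\le\Lambda$.
\end{theorem}

The theorem is usually stated for data satisfying the bounded slope condition with constant $\Lambda$, and this condition holds here. Indeed, if $B$ is centered at the origin and $x,y\in\partial B$, then $|x-y|^2=2\langle y,y-x\rangle$, so that
$$
|\varphi(x)-\varphi(y)-\langle D\varphi(y),x-y\rangle|\le\|D^2\varphi\|_{L^\infty(B)}\langle y,y-x\rangle\,.
$$
Thus $\varphi|_{\partial B}$ lies between two affine functions of slope at most $\Lambda$ that agree with it at $y$. If $G\in C^1(\er^n)$, then $h$ solves the Euler--Lagrange equation. Since $\partial G(Dh)$ is bounded, the equation holds in the form
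\begin{equation}\label{EL}
\int_B\langle\partial G(Dh),Dw\rangle\,dx=0\qquad\text{for all }w\in W^{1,1}_0(B)\,.
\end{equation}

\begin{theorem}[Lieberman {\cite[Lemma 5.1]{L}}]\label{lieb}
Let $K(t)=t^p+a_0t^q$ with $a_0\ge0$, and let $G\in C^1(\er^n)\cap C^2(\er^n\setminus\{0\})$ satisfy, for $z\ne0$ and $\xi\in\er^n$,
$$
|\partial G(z)||z|+|\partial^2G(z)||z|^2\le LK(|z|)\,,\qquad \nu\frac{K(|z|)}{|z|^2}|\xi|^2\le\langle\partial^2G(z)\xi,\xi\rangle\,.
$$
There are $\sigma\in(0,1)$ and $c\ge1$, depending only on $n,p,q,\nu,L$, such that every Lipschitz solution $h$ of \eqref{EL} satisfies
$$
\fint_{B_\varrho(y)}K\big(|Dh-(Dh)_{B_\varrho(y)}|\big)\,dx\le c\Big(\frac\varrho r\Big)^{q\sigma}\fint_{B_r(y)}K(|Dh|)\,dx
$$
whenever $B_\varrho(y)\subset B_r(y)\subset B$.
\end{theorem}

The constants do not depend on $a_0$ because $p-1\le tK''(t)/K'(t)\le q-1$. See also \cite[Theorem 4.1]{A} for a detailed recent treatment. We use the theorem as follows. Suppose that $B=B_R$ and $\fint_BK(|Dh|)\,dx\le K(m)$. Jensen's inequality and the bound $\tau^qK(m)\le K(\tau m)$, valid for $\tau\le1$, show that the mean oscillation of $Dh$ on $B_\varrho(y)$ is at most $cm(\varrho/R)^\sigma$, for $y\in B_{R/2}$ and $\varrho\le R/2$. By Campanato's criterion, $Dh$ has $C^{0,\sigma}$-seminorm at most $cmR^{-\sigma}$ in $B_{R/4}$. Hence the first order Taylor polynomial $\ell$ of $h$ at the center satisfies
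\begin{equation}\label{taylor}
\sup_{B_\varrho}|h-\ell|\le c\,mR^{-\sigma}\varrho^{1+\sigma}\qquad\text{for }\varrho\le R/4\,.
\end{equation}

Finally, we recall Campanato's description of H\"older spaces by affine approximation \cite{Cam}. Let $s\in(0,2)$, and let $f$ be continuous in $\Omega$. Suppose that for every $\Omega_0\Subset\Omega$ there are $c,\varrho_0>0$ with
\begin{equation}\label{flat}
\inf_{\ell\ \text{affine}}\ \sup_{B_\varrho(x_0)}|f-\ell|\le c\varrho^s\qquad\text{for }x_0\in\Omega_0\,,\ \varrho\le\varrho_0\,.
\end{equation}
Then $f\in C^{0,s}_{\loc}(\Omega)$ if $s<1$, and $Df\in C^{0,s-1}_{\loc}(\Omega;\er^n)$ if $s>1$. Both facts come from summing, over dyadic radii, the bound $c\varrho^{s-1}$ for the difference of the slopes at radii $\varrho$ and $\varrho/2$.

\section{First regularity results}\label{firstsec}

This section uses only the growth condition \eqref{growth}. Given a ball $B\Subset\Omega$, we call $\psi$ a \emph{barrier} in $B$ if it is locally Lipschitz in $B$ and $(u-\psi)_+\in W^{1,p}_0(B)$. In that case $\psi+k$ is a barrier for every $k\ge0$. The function equal to $\min\{u,\psi\}$ in $B$ and to $u$ elsewhere is admissible in Definition \ref{defmin}. Cancelling the finite energy of the set where it coincides with $u$, we get
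\begin{equation}\label{cut}
\int_AF(x,u,Du)\,dx\le\int_AF(x,\psi,D\psi)\,dx\,,\qquad A:=B\cap\{u>\psi\}\,.
\end{equation}
This inequality and its counterpart for $-u$ are the only consequences of minimality that we shall use.

\begin{lemma}[Lipschitz barriers]\label{barrier}
Let $\psi$ be a barrier in $B=B_r\Subset\Omega$ with $|D\psi|\le\Lambda$, where $\Lambda>0$ and $r^\alpha\Lambda^{q-p}\le N$. Then, with $A$ as in \eqref{cut} and $c\equiv c(n,p,q,\nu,L,[a],N)$,
\begin{gather}
\int_A\big[H(x,Du)+H(x,D\psi)\big]\,dx\le cK_B(\Lambda)|A|\,,\label{b1}\\
\int_A|Du|^p\,dx\le c\Lambda^p|A|\,,\label{b2}\\
u-\psi\le c\Lambda|A|^{1/n}\quad\text{a.e.\ in }B\,.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{freeze} we have $H(x,D\psi)\le cK_B(\Lambda)$, so \eqref{b1} follows from \eqref{cut} and \eqref{growth}. Since $K_B(t)/t^p$ is non-decreasing, $t^p\le\Lambda^p+\Lambda^pK_B(t)/K_B(\Lambda)$ for all $t\ge0$. Taking $t=|Du|$ and using \eqref{b1} gives \eqref{b2}. Now apply \eqref{b2} to the barriers $\psi+k$ with $k\ge0$. By H\"older's inequality, $w=(u-\psi)_+$ satisfies the hypothesis of Lemma \ref{stamp} with $m=c\Lambda$, and \eqref{b3} follows.
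\end{proof}

\begin{lemma}[Cones]\label{cone}
Let $B_{2r}\Subset\Omega$ and $u\le M$ a.e.\ in $B_{2r}\setminus B_r$. Let $\delta>0$ satisfy $r^\alpha(\delta/r)^{q-p}\le N$. Then, with $c\equiv c(n,p,q,\nu,L,[a],N)$,
\begin{gather}
\int_{B_r\cap\{u>M-\delta\}}|Du|^p\,dx\le c\,\delta^pr^{n-p}\,,\label{c1}\\
\sup_{B_r}u\le M-\delta+c\,\delta\left(\frac{|B_{2r}\cap\{u>M-\delta\}|}{r^n}\right)^{1/n}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The function $\psi(x):=M-\delta+\delta(|x-x_0|/r-1)_+$ is at least $M-\delta$ everywhere, with equality in $B_r$. It is a barrier in $B_{2r}$, because $(u-\psi)_+\le M-\psi$ in $B_{2r}\setminus B_r$ and $\psi=M$ on $\partial B_{2r}$. Use \eqref{b2} and \eqref{b3} with $\Lambda=\delta/r$.
\end{proof}

\begin{prop}[The starting exponent]\label{start}
Assume \eqref{bound1} or \eqref{bound2}. For every open set $\Omega_0\Subset\Omega$ there is $\gamma\in(0,1)$ such that $u\in C^{0,\gamma}_{\loc}(\Omega_0)$ and $(1-\gamma)(q-p)<\alpha$.
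\end{prop}

\begin{proof}
{\em Step 1: The case \eqref{bound2}.} Any $\gamma\in(0,1)$ satisfies the required inequality, so it suffices to prove that $u$ is locally H\"older continuous. Let $B_{4r}\Subset\Omega$ with $r\le1/2$, and put
$$
M:=\sup_{B_{4r}}u\,,\qquad\delta_j:=2^{-j}\osc_{B_{4r}}u\,,\qquad A_j:=B_{2r}\cap\{u>M-\delta_j\}\,.
$$
We may assume that $\delta_0>0$. Replacing $u$ by $-u$ if necessary, we may also assume that $|A_1|\le|B_{2r}|/2$. Since $q-p\le\alpha$, Lemma \ref{cone} applies with $\delta=\delta_j$ and $N=(2\|u\|_{L^\infty(\Omega)})^{q-p}$, both at radius $r$ and at radius $2r$.

For $j\ge1$, the function $\min\{(u-M+\delta_j)_+,\delta_{j+1}\}$ vanishes on at least half of $B_{2r}$ and equals $\delta_{j+1}$ on $A_{j+1}$. Poincar\'e's and H\"older's inequalities, and \eqref{c1} at radius $2r$, give
$$
\delta_{j+1}|A_{j+1}|\le cr\int_{A_j\setminus A_{j+1}}|Du|\,dx\le c\,\delta_jr^{n/p}|A_j\setminus A_{j+1}|^{1/p'}\,,
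$$
where $p'=p/(p-1)$. We divide by $\delta_{j+1}$, raise to the power $p'$ and sum over $1\le j\le J$. This yields $|A_{J+1}|\le cJ^{-1/p'}r^n$. For $J$ large, independently of the ball, \eqref{c2} with $\delta=\delta_{J+1}$ then gives $\sup_{B_r}u\le M-\delta_{J+2}$. Therefore
$$
\osc_{B_r}u\le(1-2^{-J-2})\osc_{B_{4r}}u\,,
$$
and H\"older continuity follows by iteration.

{\em Step 2: The case \eqref{bound1} with $p\le n$.} Here $q\le p+\alpha$. It is enough to show that $u$ is locally bounded from above, since then by symmetry $u$ is bounded in $\Omega_0$ and Step 1 applies there.

Let $s:=pn/(n-1)$ and $B=B_r(x_0)\Subset\Omega$. Then $q<s$ and $W^{1,p}(B)\subset L^s(B)$. In this step constants may depend on $B$ and $u$. Define
$$
\psi(x):=\Big(1-\frac{|x-x_0|}r\Big)^{-q/(s-q)},\qquad\text{so that}\quad\psi\ge1\,,\quad|D\psi|^q=c\,\psi^s\,.
$$
For $k\ge1$ put $A_k:=B\cap\{u>k\psi\}$ and
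$$
\Phi(k):=\int_{A_k}\psi^s\,dx\le k^{-s}\int_B|u|^s\,dx\,.
$$
In particular $D\psi\in L^q(A_k)$. The functions $(\min\{u,j\}-k\psi)_+$ have compact support in $B$. By dominated convergence they tend to $(u-k\psi)_+$ in $W^{1,p}(B)$ as $j\to\infty$, so $k\psi$ is a barrier. Since $H(x,kD\psi)\le ck^q\psi^s$, \eqref{cut} and \eqref{growth} give
$$
\int_B|D(u-k\psi)_+|^p\,dx\le ck^q\Phi(k)\,.
$$
By Sobolev's inequality, for $1\le T\le k<l\le2T$,
$$
(l-k)^s\Phi(l)\le\int_B(u-k\psi)_+^s\,dx\le cT^{qs/p}\Phi(k)^{s/p}\,.
$$
Moreover $T^{qs/p}\Phi(T)^{s/p-1}\le cT^{s-s(s-q)/p}$, which is $o(T^s)$ as $T\to\infty$. For large $T$, Lemma \ref{iter} with $k_0=d=T$ and $b=s/p$ gives $\Phi(2T)=0$. This means that $u\le2T\psi$ a.e.\ in $B$.

{\em Step 3: The case \eqref{bound1} with $p>n$.} Let $B_{2r}\Subset\Omega$ with $r\le1$. Let $m$ and $M$ be the infimum and the supremum of $u$ on $S:=B_{2r}\setminus\bar B_r$. Morrey's inequality on the annulus, which is connected since $n\ge2$, gives
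$$
(M-m)^p\le cr^{p-n}\int_S|Du|^p\,dx\,.
$$
If $M-m<\delta\le M-m+r^{1-n/p}$, then \eqref{bound1} implies
$$
r^\alpha(\delta/r)^{q-p}\le cr^{\alpha-n(q-p)/p}\le c\,,
$$
with $c$ depending on $\|Du\|_{L^p(\Omega)}$. The sets $\{u>M-\delta\}$ and $\{u<m+\delta\}$ cover $B_r$. We apply \eqref{c1} to $u$ and to $-u$, and let $\delta\downarrow M-m$, to find
$$
\int_{B_r}|Du|^p\,dx\le c(M-m)^pr^{n-p}\le c\int_S|Du|^p\,dx\,.
$$
Filling the hole gives $\int_{B_r}|Du|^p\,dx\le\frac c{c+1}\int_{B_{2r}}|Du|^p\,dx$. By iteration there is $\eta\in(0,n/p)$ such that $\int_{B_r}|Du|^p\,dx\le cr^{p\eta}$ for all small balls centered in $\Omega_0$. Morrey's inequality now yields $u\in C^{0,\gamma}_{\loc}(\Omega_0)$ with $\gamma=1-n/p+\eta$. Finally, $(1-\gamma)(q-p)=(n/p-\eta)(q-p)<\alpha$ by \eqref{bound1}.
\end{proof}

\section{Comparison with the frozen problem}\label{compsec}

In this section $u$ is continuous. Given $B=B_R(x_0)\Subset\Omega$, we choose $x_B\in\bar B$ with $a(x_B)=a_B$ and set
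\begin{equation}\label{frozen}
v_0:=u(x_0)\,,\qquad G(z):=F(x_B,v_0,z)\,.
\end{equation}
The integrand $G$ is convex and satisfies the assumptions of Theorem \ref{lieb} with $K=K_B$. For $x\in B$ and $|z|+|\xi|>0$ we have the usual convexity inequality
\begin{equation}\label{convex}
\begin{aligned}
\mathcal E(x,z,\xi)&:=F(x,v_0,z)-F(x,v_0,\xi)-\langle\partial F(x,v_0,\xi),z-\xi\rangle\\
&\ \ge\frac{K_B(|z|+|\xi|)}{c\,(|z|+|\xi|)^2}\,|z-\xi|^2\,,
\end{aligned}
\end{equation}
with $c\equiv c(p,q,\nu)$. It follows from Taylor's formula, \eqref{assF}$_2$ and $a(x)\ge a_B$. Indeed, on one of the two outer quarters of the segment $[\xi,z]$, every point has modulus between $(|z|+|\xi|)/4$ and $|z|+|\xi|$.

\begin{prop}[Comparison in the uniform norm]\label{comp}
Let $h$ be a Lipschitz solution of \eqref{EL}, with $G$ as in \eqref{frozen}. Let $\Lambda,\eps>0$ be such that $|Dh|\le\Lambda$ and
\begin{equation}\label{small}
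R^\beta+\sup_B|u-v_0|^\beta+\sup_B|h-v_0|^\beta+R^\alpha\Lambda^{q-p}\le\eps\le1\,.
\end{equation}
Then, with $c\equiv c(n,p,q,\nu,L,[a])$,
$$
\sup_B|u-h|\le\sup_{\partial B}|u-h|+c\,\eps^{1/(q+1)}\Lambda R\,.
$$
\end{prop}

\begin{proof}
By symmetry it suffices to bound $u-h$ from above. Let $k\ge k_0:=\sup_{\partial B}|u-h|$. Then $\psi:=h+k$ is a barrier in $B$. Put $w:=(u-\psi)_+$ and $A:=B\cap\{u>\psi\}$. Lemma \ref{barrier} applies with $N=1$. In particular, \eqref{b2} gives
\begin{equation}\label{rough}
\int_A|Dw|\,dx\le c\Lambda|A|\,.
\end{equation}
We shall improve this by the factor $\eps^{1/(q+1)}$.

{\em Step 1: Freezing $v$.} On $A$ we have $h\le\psi<u$. By \eqref{small}, both $\omega(|u-v_0|)$ and $\omega(|\psi-v_0|)$ are at most $\eps$ there. Using \eqref{cut} and \eqref{assF}$_4$, and then \eqref{b1}, we obtain
\begin{equation}\label{e1}
\begin{aligned}
\int_A\big[F(x,v_0,Du)-F(x,v_0,Dh)\big]\,dx&\le L\eps\int_A\big[H(x,Du)+H(x,Dh)\big]\,dx\\
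&\le c\,\eps K_B(\Lambda)|A|\,.
\end{aligned}
\end{equation}

{\em Step 2: Freezing $x$.} Since $|Dh|\le\Lambda$, \eqref{assF}$_3$, \eqref{freeze} and \eqref{small} imply that, a.e.\ in $B$,
$$
|\partial F(x,v_0,Dh)-\partial G(Dh)|\le cR^\beta\frac{K_B(\Lambda)}\Lambda+cR^\alpha\Lambda^{q-1}\le c\,\eps\frac{K_B(\Lambda)}\Lambda\,.
$$
By \eqref{EL} we have $\int_A\langle\partial G(Dh),Dw\rangle\,dx=0$. Hence \eqref{rough} gives
$$
\left|\int_A\langle\partial F(x,v_0,Dh),Dw\rangle\,dx\right|\le c\,\eps K_B(\Lambda)|A|\,.
$$
As $Dw=Du-Dh$ a.e.\ in $A$, this and \eqref{e1} yield
\begin{equation}\label{e2}
\int_A\mathcal E(x,Du,Dh)\,dx\le c\,\eps K_B(\Lambda)|A|\,.
\end{equation}

{\em Step 3: Conclusion.} Let $\delta:=\eps^{1/(q+1)}\le1$. At the points of $A$ where $|Dw|\ge\delta\Lambda$, the number $t:=|Du|+|Dh|$ satisfies $\delta\Lambda\le t\le|Dw|+2\Lambda\le3|Dw|/\delta$. At these points \eqref{convex} gives
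$$
c\,\mathcal E(x,Du,Dh)\ge\frac{K_B(t)}t\,\frac{|Dw|}t\,|Dw|\ge\frac{K_B(\delta\Lambda)}{\delta\Lambda}\,\frac\delta3\,|Dw|\ge\frac{\delta^q}3\,\frac{K_B(\Lambda)}\Lambda\,|Dw|\,.
$$
On the rest of $A$ we use $|Dw|<\delta\Lambda$ and $\mathcal E\ge0$. By \eqref{e2},
$$
\int_A|Dw|\,dx\le(\delta+c\,\eps\delta^{-q})\Lambda|A|\le c\,\delta\Lambda|A|\,.
$$
This holds for every $k\ge k_0$. Lemma \ref{stamp}, applied to $(u-h-k_0)_+$, gives $u-h\le k_0+c\,\delta\Lambda R$.
\end{proof}

\section{Gradient continuity and Theorems \ref{main1}--\ref{main2}}\label{gradsec}

\begin{prop}[Improving the exponent]\label{gain}
Let $u\in C^{0,\gamma}_{\loc}(\Omega)$, where $\gamma\in(0,1]$ and $(1-\gamma)(q-p)<\alpha$. Define
$$
\mu:=\frac{\min\{\beta\gamma,\ \alpha-(1-\gamma)(q-p)\}}{6q}\,,\qquad\lambda(\gamma):=1+\frac{\mu\sigma}{1+\mu+\sigma}\in(1,2)\,.
$$
Then $u$ satisfies \eqref{flat} with $s=\lambda(\gamma)\gamma$.
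\end{prop}

\begin{proof}
Fix $\Omega_0\Subset\Omega$. Let $B=B_R(x_0)$, with $x_0\in\Omega_0$ and $R\le1$ small. Constants and smallness thresholds may depend on the $C^{0,\gamma}$-seminorm of $u$ in a neighbourhood of $\bar\Omega_0$, but not on $x_0$ or $R$.

{\em Step 1: A Lipschitz solution close to $u$.} Let $\varphi$ be the standard mollification of $u$ at scale $t:=R^{1+\mu}$. In $\bar B$ we have
$$
|u-\varphi|\le ct^\gamma\,,\qquad|D\varphi|\le ct^{\gamma-1}\,,\qquad|D^2\varphi|\le ct^{\gamma-2}\,.
$$
Since $t\le R$, Theorem \ref{haar} applies to the integrand $G$ in \eqref{frozen} with $\Lambda:=cRt^{\gamma-2}$. It provides a minimizer $h$ with $h=\varphi$ on $\partial B$ and $|Dh|\le\Lambda$. Note that
\begin{equation}\label{LR}
\Lambda R=ct^\gamma R^{-2\mu}\le cR^{\gamma-2\mu}\,.
\end{equation}
In $B$ we have $|u-v_0|\le cR^\gamma$. Comparing with a boundary point, we also have $|h-v_0|\le2\Lambda R+cR^\gamma$. By \eqref{LR} and the definition of $\mu$, the sum in \eqref{small} is therefore at most
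$$
cR^{\beta\gamma-2\mu\beta}+cR^{\alpha-(1-\gamma)(q-p)-2\mu(q-p)}\le cR^{4q\mu}\,.
$$
Since $4q>2(q+1)$, condition \eqref{small} holds with $\eps:=R^{2(q+1)\mu}$ when $R$ is small. Proposition \ref{comp} and \eqref{LR} give
\begin{equation}\label{close}
\sup_B|u-h|\le ct^\gamma+cR^{2\mu}\Lambda R\le ct^\gamma\,.
\end{equation}

{\em Step 2: Affine approximation.} By \eqref{growth} and the minimality of $h$,
$$
\fint_BK_B(|Dh|)\,dx\le\frac L\nu\fint_BK_B(|D\varphi|)\,dx\le K_B(ct^{\gamma-1})\,.
$$
So \eqref{taylor} holds with $m=ct^{\gamma-1}$. Together with \eqref{close}, it provides an affine function $\ell$ such that
$$
\sup_{B_\varrho}|u-\ell|\le ct^\gamma\Big(1+\frac{\varrho^{1+\sigma}}{tR^\sigma}\Big)\qquad\text{for }\varrho\le R/4\,.
$$
Given a small $\varrho$, we choose $R$ so that $\varrho^{1+\sigma}=tR^\sigma=R^{1+\mu+\sigma}$. Then $R$ is small, $\varrho/R=R^{\mu/(1+\sigma)}\le1/4$, and $t=\varrho^{\lambda(\gamma)}$. Hence $\sup_{B_\varrho}|u-\ell|\le c\varrho^{\lambda(\gamma)\gamma}$.
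\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\lambda\in(1,\lambda(\gamma)]$ such that none of the numbers $\gamma_j:=\lambda^j\gamma$, $j\ge0$, equals $1$. Suppose that $\gamma_j<1$ and $u\in C^{0,\gamma_j}_{\loc}(\Omega)$, as is the case for $j=0$. Since $\lambda(\cdot)$ is non-decreasing, Proposition \ref{gain} gives \eqref{flat} with $s=\gamma_{j+1}<2$. Thus $u\in C^{0,\gamma_{j+1}}_{\loc}(\Omega)$ if $\gamma_{j+1}<1$, and $u\in C^1(\Omega)$ if $\gamma_{j+1}>1$. The second alternative occurs after finitely many steps, so $u$ is locally Lipschitz.

We apply Proposition \ref{gain} once more, now with the H\"older exponent $1$, for which $\mu=\min\{\alpha,\beta\}/(6q)$. We obtain \eqref{flat} with $s=\lambda(1)=1+\beta_0$, where $\beta_0$ is given by \eqref{beta0}. Therefore $Du\in C^{0,\beta_0}_{\loc}(\Omega;\er^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
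By Proposition \ref{start}, Theorem \ref{main2} applies in every open set $\Omega_0\Subset\Omega$. The exponent \eqref{beta0} depends only on $n,p,q,\nu,L,\alpha,\beta$.
\end{proof}

\end{document}
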